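\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
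\newcommand{\prim}{\mathrm{prim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}

\title[The primitive Chern character as a residue]{The primitive Chern character on a hypersurface\\ as a Chern--Simons residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Favero and Kelly expressed the primitive Chern character of a coherent sheaf on a smooth projective hypersurface as a Kapustin--Li trace in the Jacobian ring. We give a short proof of their formula, constant included, by computing the residue of one Chern--Simons form in two ways. The argument also gives a rational form whose residue is the primitive Chern character in de Rham cohomology, before any passage to a graded piece of the Hodge filtration.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q\in S=\CC[x_0,\dots,x_{2k+1}]$ be homogeneous of degree $m$, and suppose that $X=Z(Q)\subseteq\PP^{2k+1}$ is smooth. Eisenbud's theory of resolutions over $S/(Q)$ \cite{Eis} provides each coherent sheaf $\cG$ on $X$ with a resolution
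\begin{equation}\label{eq:resolution}
\cdots\xrightarrow{A}\cE_0(-m)\xrightarrow{B}\cE_1\xrightarrow{A}\cE_0\to\cV_t\to\cdots\to\cV_0\to\cG\to0
\end{equation}
by sums of line bundles $\cO_X(d)$. Its periodic part is a matrix factorization: $A$ and $B$ are square matrices of homogeneous polynomials with $AB=BA=Q\cdot\id$. The sheaf $\cF:=\coker A$ is an arithmetically Cohen--Macaulay (ACM) bundle. We allow $t=-1$, which means $\cG=\cF$.

Put $Q_i=\partial_iQ$ and $\Jac(Q)=S/(Q_0,\dots,Q_{2k+1})$. Griffiths' residue map \cite{Gri} identifies $H^{k,k}_{\prim}(X)$ with a graded piece of $\Jac(Q)$, so the primitive part $\ch_k^{\prim}(\cG)$ of the Chern character is represented by a polynomial. The main theorem of Favero and Kelly \cite{FK} finds this polynomial.

\begin{theorem}[Favero--Kelly; = Theorem~\ref{thm:main}(2)]\label{thm:intro}
Let $\cG$ be a coherent sheaf on $X$ with resolution \eqref{eq:resolution}. In $\Jac(Q)$ we have
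\[
\ch_k^{\prim}(\cG)=(-1)^t\,\frac{(-1)^{\binom{k+1}{2}}k!}{m}\,f,
\]
where
\begin{equation}\label{eq:f}
f:=\tr\bigl(\partial_0A\,\partial_1B\cdots\partial_{2k}A\,\partial_{2k+1}B-\partial_0B\,\partial_1A\cdots\partial_{2k}B\,\partial_{2k+1}A\bigr).
\end{equation}
In particular, $\ch_k^{\prim}(\cG)=0$ when the resolution is finite.
\end{theorem}

The formula is printed in \cite{FK} without the factor $(-1)^t$. Such a factor, or a convention on the parity of $t$, is needed: renaming $\cE_0$ as $\cV_{t+1}$ interchanges $A$ and $B$, and so negates $f$. One can always make $t$ even in this way, and the statement is then the printed one. Remark~\ref{rem:normalization} explains the normalization of $\ch_k$.

The purpose of this note is to give a short proof of Theorem~\ref{thm:intro}. The proof in \cite{FK} computes a \v{C}ech cocycle for the Atiyah class of $\cF$. It carries the trace of the $k$th power of this cocycle, together with the cocycles of Carlson and Griffiths \cite{CG}, through $k+1$ connecting homomorphisms by means of two inductions, and compares the results by Grothendieck duality. We work instead with the single closed form $\tr\bigl((A^{-1}dA)^{2k+1}\bigr)$ on the complement of the affine cone over $X$. There are three steps.
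\begin{enumerate}
\item The form is cohomologous to a logarithmic form whose residue is, up to a constant, a Chern--Weil form of $\cF$ (Theorem~\ref{thm:residue}).
\item It is also cohomologous to a constant times the Griffiths form of the antisymmetrization $g$ of $f$ (Lemma~\ref{lem:rational}).
\item The polynomials $f$ and $g$ agree in $\Jac(Q)$ (Lemma~\ref{lem:alternating}).
\end{enumerate}
Each step comes from differentiating $AB=BA=Q\cdot\id$. Besides Griffiths' theorem, which is needed to state the result, we use only basic Chern--Weil theory, the Leray residue, the Gysin sequence and the Lefschetz hyperplane theorem. The first two steps give an equality in $H^{2k}(X,\CC)$, namely Theorem~\ref{thm:main}(1), which refines the equality in the Jacobian ring. We do not revisit the other results of \cite{FK}.

Several of the ideas have appeared before. The trace \eqref{eq:f} comes from the work of Kapustin and Li \cite{KL}, and Polishchuk and Vaintrob \cite{PV} identified it, up to sign, with the Chern character of a matrix factorization. Buchweitz and van Straten \cite{BvS} studied matrix factorizations through odd topological $K$-theory, and the forms $\tr((dA\,dB)^j)$ and their odd companions appear in their Remark~5.4; see \cite{Sho} for a general topological theory. Closest to our approach is the work of Brown and Walker. They compute the odd Chern character of $A$ in \cite{BW1}, using an identity equivalent to \eqref{eq:trace} below, and relate it to the boundary map in periodic cyclic homology in \cite[\S5]{BW2}. In \cite{BW3} they identify the noncommutative Hodge structure of the singularity category with $H^{2k}_{\prim}(X)$, compatibly with Chern characters. Thus the principle behind step (1), that Chern characters commute with boundary maps, is known. Here it is verified directly with two explicit connections, in the spirit of Harvey and Lawson \cite{HL}, so that neither cyclic homology nor $K$-theory enters. Step (3) is also known \cite{PV}, \cite[Appendix~A]{DM}. All three steps are proved in full below.

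\section{A residue formula for the Chern character of an ACM bundle}

Cohomology has complex coefficients, and forms and connections are $C^\infty$. Matrices of forms are multiplied using the wedge product. Set $\epsilon:=(-1)^{\binom{k+1}{2}}$. For a vector bundle $\cV$ carrying a connection of curvature $R$, we normalize the Chern character by
\begin{equation}\label{eq:ch}
\ch_k(\cV)=\frac{\epsilon}{k!}\,[\tr R^k]=(-1)^{\binom k2}(2\pi\ii)^k\ch_k^{\mathrm{top}}(\cV),
\end{equation}
where $\ch_k^{\mathrm{top}}$ is the usual rational class. It extends additively to coherent sheaves on $X$.

\begin{remark}\label{rem:normalization}
In \cite{FK}, $\ch_k$ is the \v{C}ech cocycle $\frac1{k!}\tr(a_{i_0i_1}\cdots a_{i_{k-1}i_k})$, where $a_{ij}=\nabla_i-\nabla_j$ for local algebraic connections $\nabla_i$. This is the class \eqref{eq:ch} under the usual comparison through the \v{C}ech--Dolbeault complex, with differential $\delta+(-1)^p\bar\partial$ in \v{C}ech degree $p$. Indeed, write a Chern connection as $\nabla_i+\theta_i$. The differential of $(\theta_i)$ is $a+R$, so $a$ is cohomologous to $-R$. By the Koszul sign rule, $a^k$ has components $(-1)^{\binom k2}a_{i_0i_1}\cdots a_{i_{k-1}i_k}$, and $(-1)^{\binom k2}(-1)^k=\epsilon$.
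\end{remark}

For a smooth closed hypersurface $Z$ in a complex manifold $Y$, the \emph{Leray residue} $\res\colon H^{j+1}(Y\setminus Z)\to H^j(Z)$ is the transpose of the tube map, divided by $2\pi\ii$ \cite{Ler}. It commutes with pullback along holomorphic submersions. If $Z$ has reduced equation $q=0$, then
\begin{equation}\label{eq:leray}
\res\Bigl(\frac{dq}{q}\wedge\phi+\psi\Bigr)=[\phi|_Z]
\end{equation}
whenever $\phi$ and $\psi$ are smooth on $Y$ and the form on the left is closed.

For a square matrix $\theta$ of $1$-forms on $Y$, let $R_\theta=d\theta+\theta^2$ be the curvature of $d+\theta$. For an invertible matrix $h$ of functions, let $\theta^h=h^{-1}dh+h^{-1}\theta h$, so that $R_{\theta^h}=h^{-1}R_\theta h$.

\begin{definition}[cf.\ \cite{CS}]
The \emph{Chern--Simons form} of two such matrices $\theta_0,\theta_1$ is
\[
\cs(\theta_0,\theta_1):=\int_0^1\tr\bigl((\theta_1-\theta_0)\,R_{(1-s)\theta_0+s\theta_1}^{\,k}\bigr)\,ds.
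\]
\end{definition}

We need two standard properties of these forms.

\begin{lemma}\label{lem:cs}
We have $\cs(\theta_0^h,\theta_1^h)=\cs(\theta_0,\theta_1)$, and $\cs(\theta_0,\theta_1)+\cs(\theta_1,\theta_2)-\cs(\theta_0,\theta_2)$ is exact.
\end{lemma}

\begin{proof}
The first claim is the invariance of the trace under conjugation. For the second, let $\Delta$ be a triangle with barycentric coordinates $s_0,s_1,s_2$, and put $\theta=\sum s_i\theta_i$ on $\Delta\times Y$. The form $\tr R_\theta^{k+1}$ is closed, and its integral along the edge from $i$ to $j$ is $(k+1)\cs(\theta_i,\theta_j)$. Apply Stokes' theorem for integration over $\Delta$.
\end{proof}

Now let $W=\CC^{2k+2}\setminus\{0\}$, let $C=\{Q=0\}\subseteq W$, and let $\pi\colon C\to X$ be the projection. Each $\pi^*\cO_X(d)$ is canonically trivial, so $\pi^*\cF$ is the cokernel of the matrix $A|_C$. On $W\setminus C$ the matrix $A$ has inverse $B/Q$, and we set
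\[
\omega:=A^{-1}dA=0^A,\qquad \eta:=\cs(0,\omega).
\]
Since $d\omega=-\omega^2$, we have $R_{s\omega}=-s(1-s)\omega^2$, and therefore
\begin{equation}\label{eq:eta}
\eta=(-1)^k\frac{(k!)^2}{(2k+1)!}\tr\omega^{2k+1}.
\end{equation}
Moving one factor $\omega$ around the trace shows that $\tr\omega^{2k+2}=0$. Hence $\eta$ is closed.

Because $X$ is smooth, the $Q_i$ have no common zero on $W$. The $C^\infty$ vector field $v=\sum_i\overline{Q_i}\,\partial_i\big/\sum_i|Q_i|^2$ satisfies $v(Q)=1$, so the matrices $A':=v(A)$ and $B':=v(B)$ satisfy
\begin{equation}\label{eq:homotopy}
B'A+BA'=\id=A'B+AB'.
\end{equation}
Define, on all of $W$,
\[
\alpha:=-dA\,B',\qquad\beta:=-dB\,A',\qquad P:=BA'.
\]
The matrix $P$ is a global counterpart of the local idempotents in \cite[\S2]{FK}. The reason for choosing $\alpha$ and $\beta$ is the identity
\begin{equation}\label{eq:key}
dA+\alpha A-A\beta=dA\,(\id-B'A)+A\,dB\,A'=(dA\,B+A\,dB)A'=dQ\,A'.
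\end{equation}

\begin{theorem}\label{thm:residue}
In $H^{2k}(C)$ we have $\res\eta=\epsilon\,k!\,\pi^*\ch_k(\cF)$.
\end{theorem}

\begin{proof}
Away from $C$, multiplying \eqref{eq:key} by $A^{-1}=B/Q$ gives $\alpha^A=\beta+\frac{dQ}{Q}P$. Along the segment from $\beta$ to $\alpha^A$ the curvature differs from $R_\beta$ by a multiple of $dQ$, so
\[
\cs(\beta,\alpha^A)=\frac{dQ}{Q}\wedge\tr(PR_\beta^k).
\]
Applying Lemma~\ref{lem:cs} to the sequence $0,\beta,\alpha^A,0^A$ shows that $\eta$ differs by an exact form from
\[
\cs(0,\beta)+\frac{dQ}{Q}\wedge\tr(PR_\beta^k)+\cs(\alpha,0).
\]
The outer terms are smooth on $W$. Thus $\res\eta=[\tr(PR_\beta^k)|_C]$ by \eqref{eq:leray}.

On $C$ we have $AP=0$, and $P=\id-B'A$ is the identity on $\ker A$. So $P$ is a projector onto a subbundle $K=\ker A=\im B$. Symmetrically $\ker B=\im A$, and $B$ induces an isomorphism $\pi^*\cF\cong K$. Since $dQ$ restricts to zero on $C$, equation \eqref{eq:key} says that $A\circ(d+\beta)=(d+\alpha)\circ A$ there. Hence $d+\beta$ restricts to a connection on $K$, with curvature $R_\beta|_K$. Therefore $\tr(PR_\beta^k)|_C=\tr\bigl((R_\beta|_K)^k\bigr)$, which represents $\epsilon\,k!\ch_k(K)$ by \eqref{eq:ch}.
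\end{proof}

\section{The Chern character in the Jacobian ring}

\subsection{Primitive cohomology and the cone}

Let $H$ be the hyperplane class. We have $H^{2k}(X)=H^{2k}_{\prim}(X)\oplus\CC H^k$, and $\ch_k^{\prim}$ is the component of $\ch_k$ in the first summand. (For $k=0$, primitive classes are the functions on $X$ with sum zero.) For $k\geq1$, the Gysin sequence of the $\CC^*$-bundle $\pi$ and the Lefschetz hyperplane theorem give
\begin{equation}\label{eq:gysin}
\ker\bigl(\pi^*\colon H^{2k}(X)\to H^{2k}(C)\bigr)=H\cdot H^{2k-2}(X)=\CC H^k.
\end{equation}

Let $E=\sum x_i\partial_i$, let $dV=dx_0\wedge\dots\wedge dx_{2k+1}$, and let $\Omega=\iota_EdV$. A homogeneous polynomial $M$ of degree $\nu:=(k+1)m-(2k+2)$ defines a closed form $\Omega^M:=M\Omega/Q^{k+1}$ on $\PP^{2k+1}\setminus X$. We use the same symbol for its pullback to $W\setminus C$. Write $F^\bullet$ for the Hodge filtration on $H^{2k}_{\prim}(X)$.

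\begin{theorem}[Griffiths \cite{Gri}; see {\cite[\S6.1]{Voi}}]\label{thm:griffiths}
The class $\res\Omega^M$ is primitive and lies in $F^k$. The map $M\mapsto\res\Omega^M$ induces an isomorphism
\[
\Jac(Q)_\nu\xrightarrow{\ \sim\ }F^k/F^{k+1}=H^{k,k}_{\prim}(X).
\]
\end{theorem}

\subsection{The trace formula}

Put
\[
D:=\begin{pmatrix}0&A\\B&0\end{pmatrix},\qquad D_i:=\partial_iD,\qquad
\str\begin{pmatrix}U&*\\ *&V\end{pmatrix}:=\tr U-\tr V.
\]
The polynomial \eqref{eq:f} is $f=\str(D_0\cdots D_{2k+1})$. Its antisymmetrization is
\[
g:=\frac{1}{(2k+2)!}\sum_\sigma\sgn(\sigma)\str\bigl(D_{\sigma(0)}\cdots D_{\sigma(2k+1)}\bigr),
\]
where $\sigma$ runs over the permutations of $\{0,\dots,2k+1\}$. If $\cE_0=\bigoplus\cO_X(d_i)$ and $\cE_1=\bigoplus\cO_X(e_j)$, then $A_{ij}$ has degree $d_i-e_j$ and $B_{ji}$ has degree $m+e_j-d_i$. So $f$ and $g$ are homogeneous of degree $\nu$.

\begin{theorem}\label{thm:main}
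Let $\cG$ be a coherent sheaf on $X$ with resolution \eqref{eq:resolution}.
\begin{enumerate}
\item In $H^{2k}(X,\CC)$ we have $\displaystyle\ch_k^{\prim}(\cG)=(-1)^t\,\frac{\epsilon\,k!}{m}\,\res\Omega^g$.
\item Under Griffiths' isomorphism, $\displaystyle\ch_k^{\prim}(\cG)=(-1)^t\,\frac{\epsilon\,k!}{m}\,f$ in $\Jac(Q)$.
\end{enumerate}
\end{theorem}

The proof follows two lemmas. The first compares $\Omega^g$ with $\eta$.

\begin{lemma}\label{lem:rational}
On $W\setminus C$, the form $(k!)^2\,\Omega^g+m\eta$ is exact if $k\geq1$, and is a constant multiple of $dQ/Q$ if $k=0$.
\end{lemma}

\begin{proof}
Differentiating $B=QA^{-1}$ gives $dB\,dA=dQ\wedge\omega-Q\omega^2$. The two summands commute, the first has square zero, and $\tr\omega^{2k+2}=0$. Hence
\begin{equation}\label{eq:trace}
\tr\bigl((dB\,dA)^{k+1}\bigr)=(k+1)(-Q)^k\,dQ\wedge\tr\omega^{2k+1}.
\end{equation}
By the definition of $g$ and the graded cyclicity of the trace,
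\[
(2k+2)!\,g\,dV=\tr\bigl((dA\,dB)^{k+1}\bigr)-\tr\bigl((dB\,dA)^{k+1}\bigr)=-2\tr\bigl((dB\,dA)^{k+1}\bigr).
\]
Together with \eqref{eq:eta}, these equations say that $(k!)^2\,g\,dV/Q^{k+1}=-\frac{dQ}{Q}\wedge\eta$. Contracting with $E$, we obtain
\[
(k!)^2\,\Omega^g+m\eta=\frac{dQ}{Q}\wedge\iota_E\eta.
\]
It remains to see that $\iota_E\eta$ is exact for $k\geq1$ and constant for $k=0$. Homogeneity gives $E(A)=\Lambda_0A-A\Lambda_1$ for the constant matrices $\Lambda_0=\diag(d_i)$ and $\Lambda_1=\diag(e_j)$. So $\iota_E\omega=A^{-1}\Lambda_0A-\Lambda_1$. With $\tilde\omega:=dA\,A^{-1}$, it follows that
\[
\iota_E\tr\omega^{2k+1}=(2k+1)\tr\bigl((\iota_E\omega)\,\omega^{2k}\bigr)=(2k+1)\tr\bigl(\Lambda_0\tilde\omega^{2k}-\Lambda_1\omega^{2k}\bigr).
\]
This is constant if $k=0$. If $k\geq1$ it is exact, because $\tilde\omega^{2k}=d(\tilde\omega^{2k-1})$ and $\omega^{2k}=-d(\omega^{2k-1})$.
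\end{proof}

\begin{lemma}\label{lem:alternating}
We have $g=f$ in $\Jac(Q)$.
\end{lemma}

\begin{proof}
We may assume $m\geq2$, since otherwise $\Jac(Q)=0$. The $Q_i$ are then homogeneous of positive degree with no common zero on $W$, so they form a regular sequence in any order.

It suffices to show that exchanging two adjacent factors negates $\str(D_{\sigma(0)}\cdots D_{\sigma(2k+1)})$ in $\Jac(Q)$. Call a block matrix \emph{odd} if its diagonal blocks vanish. For odd $U,V$ we have $\str(UV)=-\str(VU)$, so we may rotate the two factors to the front. Thus let $i\neq j$, let $T$ be the product, in some order, of the $2k$ matrices $D_l$ with $l\neq i,j$, and let $I=(Q_l: l\neq i,j)$. We claim that $\str\bigl((D_iD_j+D_jD_i)T\bigr)\in I$.

Differentiating $D^2=Q\cdot\id$ once and twice gives
\[
DD_l+D_lD=Q_l\cdot\id,\qquad D_iD_j+D_jD_i=\partial_i\partial_jQ\cdot\id-(DD_{ij}+D_{ij}D),
\]
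where $D_{ij}=\partial_i\partial_jD$. By the first identity, $D$ commutes with $T$ modulo $I$. For every odd $U$ we therefore have
\[
\str\bigl((DU+UD)T\bigr)=\str\bigl(U(DT-TD)\bigr)\in I.
\]
Taking $U=D_i$ gives $Q_i\str T\in I$, so $\str T\in I$ by regularity. Taking $U=D_{ij}$ and using the second identity now proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the class
\[
\gamma:=(k!)^2\res\Omega^g+m\,\epsilon\,k!\,\ch_k(\cF)\in H^{2k}(X).
\]
Residues commute with pullback along $W\to\PP^{2k+1}$, so Theorem~\ref{thm:residue} gives
\[
\pi^*\gamma=\res\bigl((k!)^2\,\Omega^g+m\eta\bigr).
\]
If $k\geq1$, this vanishes by Lemma~\ref{lem:rational}, and $\gamma\in\CC H^k$ by \eqref{eq:gysin}. If $k=0$, the same lemma shows that $\gamma$ is a constant function. In both cases the primitive component of $\gamma$ is zero. As $\res\Omega^g$ is primitive, we get
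\[
\ch_k^{\prim}(\cF)=-\frac{\epsilon\,k!}{m}\res\Omega^g.
\]
The sequence $0\to\cF\to\cV_t\to\dots\to\cV_0\to\cG\to0$ is exact, and each $\ch_k(\cV_i)$ lies in $\CC H^k$. Hence $\ch_k^{\prim}(\cG)=(-1)^{t+1}\ch_k^{\prim}(\cF)$, which proves (1). Part (2) follows from (1), Theorem~\ref{thm:griffiths} and Lemma~\ref{lem:alternating}. A finite resolution is the case $\cE_0=\cE_1=0$, where $\cF=0$ and both sides vanish.
\end{proof}

By \eqref{eq:ch}, the formula for the rational Chern character is
\begin{equation}\label{eq:top}
\ch_k^{\mathrm{top}}(\cG)^{\prim}=\frac{(-1)^{t+k}\,k!}{m\,(2\pi\ii)^k}\,\res\frac{g\,\Omega}{Q^{k+1}}.
\end{equation}
This version involves no \v{C}ech sign conventions. We close by checking its constant on a quadric surface.

\begin{example}
Let $Q=x_0x_3-x_1x_2$, let $\cE_0=\cO_X^2$, and take
\[
A=\begin{pmatrix}x_0&x_1\\x_2&x_3\end{pmatrix},\qquad B=\begin{pmatrix}x_3&-x_1\\-x_2&x_0\end{pmatrix}.
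\]
Then $g=f=-1$. The line bundle $\cF$ has degree $1$ on the line $L=Z(x_1,x_3)$ and degree $0$ on the lines of the other ruling, so $\int_Lc_1(\cF)^{\prim}=\frac12$. With $t=-1$, $k=1$ and $m=2$, formula \eqref{eq:top} predicts $\int_L\res(\Omega/Q^2)=-2\pi\ii$. To verify this, parametrize a tube around $L$ by $[1:-\mu\bar z:z:\mu]$, with $|\mu|$ small and fixed. On this tube
\[
\frac{\Omega}{Q^2}=\frac{d\mu}{\mu}\wedge\frac{dz\wedge d\bar z}{(1+|z|^2)^2},
\]
and the integral of the second factor over $\CC$ is indeed $-2\pi\ii$.
\end{example}

\begin{thebibliography}{BW3}

\bibitem[BW1]{BW1}
M.~K. Brown and M.~E. Walker, \emph{Standard conjecture D for matrix factorizations}, Adv. Math. \textbf{366} (2020); arXiv:1905.04626.

\bibitem[BW2]{BW2}
M.~K. Brown and M.~E. Walker, \emph{D\'evissage for periodic cyclic homology of complete intersections}, arXiv:2307.14261.

\bibitem[BW3]{BW3}
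M.~K. Brown and M.~E. Walker, \emph{The Hodge structure on the singularity category of a complex hypersurface}, arXiv:2407.09988.

\bibitem[BvS]{BvS}
R.-O. Buchweitz and D.~van Straten, \emph{An index theorem for modules on a hypersurface singularity}, Mosc. Math. J. \textbf{12} (2012); arXiv:1103.5574.

\bibitem[CG]{CG}
J.~Carlson and P.~Griffiths, \emph{Infinitesimal variations of Hodge structure and the global Torelli problem}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980, 51--76.

\bibitem[CS]{CS}
S.-S. Chern and J.~Simons, \emph{Characteristic forms and geometric invariants}, Ann. of Math. \textbf{99} (1974), 48--69.

\bibitem[DM]{DM}
T.~Dyckerhoff and D.~Murfet, \emph{Pushing forward matrix factorizations}, Duke Math. J. \textbf{162} (2013); arXiv:1102.2957.

\bibitem[Eis]{Eis}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

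\bibitem[FK]{FK}
D.~Favero and T.~L. Kelly, \emph{The Chern character of a coherent sheaf on a smooth projective hypersurface}, arXiv:2609.12759.

\bibitem[Gri]{Gri}
P.~Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. \textbf{90} (1969), 460--541.

\bibitem[HL]{HL}
F.~R. Harvey and H.~B. Lawson, Jr., \emph{A theory of characteristic currents associated with a singular connection}, Ast\'erisque \textbf{213} (1993).

\bibitem[KL]{KL}
A.~Kapustin and Y.~Li, \emph{Topological correlators in Landau--Ginzburg models with boundaries}, Adv. Theor. Math. Phys. \textbf{7} (2003), 727--749.

\bibitem[Ler]{Ler}
J.~Leray, \emph{Le calcul diff\'erentiel et int\'egral sur une vari\'et\'e analytique complexe (Probl\`eme de Cauchy, III)}, Bull. Soc. Math. France \textbf{87} (1959), 81--180.

\bibitem[PV]{PV}
A.~Polishchuk and A.~Vaintrob, \emph{Chern characters and Hirzebruch--Riemann--Roch formula for matrix factorizations}, Duke Math. J. \textbf{161} (2012); arXiv:1002.2116.

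\bibitem[Sho]{Sho}
M.~Shoemaker, \emph{A topological Chern character for matrix factorizations}, arXiv:2607.21788.

\bibitem[Voi]{Voi}
C.~Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
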